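# Beyond RIP Thresholds in Low-rank Matrix Sensing: A Spectral Gap Suffices for Almost Every Ground Truth

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper asks which matrix sensing problems can be solved efficiently when the restricted isometry property (RIP) is weak or absent. The known thresholds, $1/2$ for the Burer–Monteiro factorization and $1/\sqrt2$ for convex relaxation, concern the worst possible ground truth. We keep the measurements arbitrary and deterministic, and let the ground truth be typical. Recovery is then governed by the spectrum of one lifted operator, $\sum_a A_a\otimes A_a$.

First, for **every** RIP constant $\delta<1$, projected gradient descent from a corrected spectral initialization converges linearly to a Gaussian rank-$r$ ground truth with high probability. The only further assumption is that the squared norm of the sensing operator lies below the bound implied by RIP itself, by a factor polynomial in $\log n$ and $1/(1-\delta)$. Second, without any RIP, a spectral gap of the lifted operator makes trace minimization exact for almost every column space, with $nr\,\mathrm{polylog}(n)$ measurements. Unlike RIP, the gap can be computed in polynomial time.

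## 1. Introduction

Let $M^*\succeq0$ be an unknown $n\times n$ matrix of rank at most $r$. Given symmetric sensing matrices $A_1,\dots,A_m$, we observe $b=\mathcal A(M^*)$, where $\mathcal A(M)=(\langle A_a,M\rangle)_{a=1}^m$. The two standard ways of recovering $M^*$ are local search on the Burer–Monteiro (BM) factorization (Burer & Monteiro, 2003),

$$\min_{X\in\mathbb R^{n\times r}}\ f(X):=\tfrac14\|\mathcal A(XX^\top)-b\|^2, \tag{1}$$

and the semidefinite program (SDP)

$$\min\ \operatorname{tr}M\quad\text{s.t.}\quad \mathcal A(M)=b,\ \ M\succeq0. \tag{2}$$

Guarantees that hold for a fixed operator $\mathcal A$ usually rest on the following property (Recht et al., 2010).

**Definition 1.1 (RIP).** The operator $\mathcal A$ satisfies RIP of order $2r$ with constants $0<\alpha\le L$ if
$$\alpha\|M\|_F^2\le\|\mathcal A(M)\|^2\le L\|M\|_F^2$$
for all symmetric $M$ of rank at most $2r$. We write $\kappa=L/\alpha$ and $\delta_{2r}=(\kappa-1)/(\kappa+1)$.

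Thus $\delta_{2r}<1$ means only that $\kappa$ is finite.

### 1.1 The power and limitation of worst-case guarantees

Problem (1) has no spurious local minima when $\delta_{2r}<1/2$, and this constant is sharp (Zhang et al., 2019; Zhang, 2021). Convex relaxation goes further.

**Theorem 1.2 (Cai & Zhang, 2014).** *If $\delta_{2r}<1/\sqrt2$, nuclear norm minimization recovers every matrix of rank at most $r$. No larger constant works for all $r$.*

Much work has tried to pass these thresholds by over-parametrization. Increasing the search rank removes spurious solutions, but requires the isometry at a correspondingly higher order (Zhang, 2022; McRae & Zhang, 2026). For the rank-restricted LASSO, even the global minimizers obey the threshold of Theorem 1.2 (Zhang, 2026).

Ma, Molybog, Lavaei and Sojoudi (2023) lifted the problem to tensors, with sensing matrices $A_{a_1}\otimes\dots\otimes A_{a_l}$. They showed that spurious solutions far from $M^*$ become strict saddles. Later papers study gradient descent on this lift (Ma, Lavaei & Sojoudi, 2023) and simulate its escape directions (Shen et al., 2026). The goal of this line of work is a scalable method that finds $M^*$ when $\delta_{2r}$ is close to $1$ or RIP fails. The results so far describe particular critical points and do not guarantee recovery in that regime.

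### 1.2 Deterministic measurements and random signals

Most RIP-free theory assumes random measurements (Candès & Recht, 2009; Gross, 2011; McRae, 2026). Results for fixed measurements treat specific structures, such as entries on a graph (Bhojanapalli & Jain, 2014; Burnwal & Vidyasagar, 2019; Lee et al., 2023) or specially designed frames (Kech, 2015).

In sparse recovery, one can instead fix the measurements and randomize the signal. A checkable coherence condition then replaces RIP (Tropp, 2008; Candès & Plan, 2009). We are not aware of a corresponding theory for general low-rank sensing operators.

### 1.3 Our approach

We take the second level of the tensor lift and sum it over the diagonal $a_1=a_2$. This gives a single operator $\Phi=\sum_aA_a\otimes A_a$, which does not depend on the data. We show that, for a Gaussian ground truth, the spectrum of $\Phi$ determines both the Hessian of (1) at the origin and the Hessian at the solution. This has two consequences.

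- Any $\delta_{2r}<1$ forces $\Phi$ to have a spectral gap. Under a mild norm condition, local search then recovers almost every ground truth (Theorem 5.1).
- For a balanced family of sensing matrices, a spectral gap makes (2) exact for almost every column space at a near-optimal sample size, with no RIP (Theorem 5.2).

The main difficulty is in the second result. The measurements are not random, so they cannot be resampled, and the $A_a$ have no preferred basis in which to define incoherence. We build the dual certificate as a polynomial in the Gaussian signal and control its Jacobian in a norm for which $\Phi$ is a contraction.

Several ingredients are borrowed. Iteratively corrected certificates go back to Candès and Recht (2009), Candès and Tao (2010) and Gross (2011). The Gaussian tools are credited in Appendix A. The local convergence argument is of a standard type (Tu et al., 2016).

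## 2. Definitions and Notations

We extend $\mathcal A$ to all square matrices by the same formula, so $\mathcal A(M)=\mathcal A(M^\top)$. Its Gram matrix and normal operator are

$$G_{ab}=\langle A_a,A_b\rangle,\qquad \mathcal H(M)=\sum_a\langle A_a,M\rangle A_a .$$

The norm of $\mathcal A$ is taken with respect to the Frobenius norm, so $\|\mathcal A\|^2=\|G\|=\|\mathcal H\|$.

### 2.1 Notations

For a matrix, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ are the operator, Frobenius and nuclear norms. For a vector, $\|\cdot\|$ is the Euclidean norm. For a random variable, $\mathbb E_p\,\xi=(\mathbb E|\xi|^p)^{1/p}$. The vectors $\zeta,g,g'$ are independent standard Gaussians. The derivative of $F$ in direction $x$ is $DF[x]$. The letters $c,C$ denote positive absolute constants, and $n\ge3$ throughout.

## 3. The contracted lift

**Definition 3.1.** The *contracted lift* of $\mathcal A$ is the map
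$$\Phi(B)=\sum_aA_aBA_a,\qquad B\in\mathbb R^{n\times n}.$$
Let $\lambda_{\mathcal A}$ be its norm with respect to $\|\cdot\|_F$. The *fluctuation parameter* of $\mathcal A$ is
$$\nu=\frac1{\lambda_{\mathcal A}}\Big\|\sum_{a,b}G_{ab}A_aA_b\Big\|^{1/2}.$$

The map $\Phi$ is self-adjoint, preserves positive semidefiniteness and commutes with transposition. The parameter $\nu$ is invariant under scaling of $\mathcal A$, and

$$\frac1n\le\nu^2\le\frac{\|\mathcal A\|^2\,\|\Phi(I)\|}{\lambda_{\mathcal A}^2}. \tag{3}$$

The upper bound follows from $G\preceq\|\mathcal A\|^2I$. The lower bound holds because the trace of $\sum G_{ab}A_aA_b$ equals the sum of the squared eigenvalues of $\Phi$. For an operator with $m$ well-spread measurements, $\nu^2$ is of order $n/m$.

**Definition 3.2 (Expander).** The family $\{A_a\}$ is an *$(\eta,\gamma)$-expander*, with $0<\gamma\le1$, if
$$\sum_aA_a^2=I,\qquad\|\mathcal A\|^2\le\eta,\qquad\|\Phi(B)\|_F\le(1-\gamma)\|B\|_F\ \text{ whenever }\operatorname{tr}B=0 .$$

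The first and third conditions say that $\Phi$ is a quantum expander (Hastings, 2007). Since $\operatorname{tr}G=n$, we have $\eta\ge n/m$. One may take $\eta=n/m$ when the $A_a$ are orthogonal and of equal norm.

Our first lemma shows that RIP creates a gap, however large $\kappa$ is.

**Lemma 3.3.** *Suppose $\mathcal A$ satisfies RIP of order $2$. Then $\lambda_{\mathcal A}\ge\alpha n/2$ and $\|\Phi(I)\|\le Ln$. Moreover, $\lambda_{\mathcal A}$ is a simple eigenvalue of $\Phi$, with an eigenvector $P\succ0$ of condition number at most $2\kappa$. Every other eigenvalue is at most $(1-\frac1{3\kappa})\lambda_{\mathcal A}$.*

The second lemma transfers the spectrum of $\Phi$ to the data. Choose an orthonormal eigenbasis $\{F_\beta\}$ of $\Phi$, with eigenvalues $\lambda_\beta$, such that $F_\beta^\top=s_\beta F_\beta$ and $s_\beta=\pm1$.

**Lemma 3.4.** *Let the $A_a$ be $N\times N$, with $\lambda_{\mathcal A}=1$ and $\nu\le1$. Put*
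$$Y_\zeta=\tfrac12\mathcal H(\zeta\zeta^\top-I),\qquad\mathcal J=\Phi(\zeta\zeta^\top),\qquad u_\beta=F_\beta\zeta .$$
*Let $\sum'$ denote summation over the indices with $|\lambda_\beta|\ge\sqrt\nu$, and let $U$ have the corresponding $u_\beta$ as columns. Define*
$$\theta_1=\max\Big\{\|U^\top U-I\|,\ \big\|Y_\zeta-{\textstyle\sum'}\lambda_\beta u_\beta u_\beta^\top\big\|\Big\},\qquad\theta_2=\big\|\mathcal J-\Phi(I)-{\textstyle\sum'}s_\beta\lambda_\beta u_\beta u_\beta^\top\big\| .$$
*Then for every $p\ge2$,*
$$\mathbb E_p\theta_1\le C(p+\log N)\sqrt\nu,\qquad\mathbb E_p\theta_2\le C(p+\log N)\big(\sqrt\nu+\|\mathcal A\|^2\big).$$

In words, each large eigenvalue of $\Phi$ appears as an eigenvalue of $Y_\zeta$, with eigenvector close to $F_\beta\zeta$.

**Stacking.** The rank-$r$ case reduces to this lemma. For $Z\in\mathbb R^{n\times r}$, let $\zeta=\operatorname{vec}(Z)$ and $N=nr$, and replace $A_a$ by $I_r\otimes A_a$. The measurements are unchanged, since $\zeta^\top(I_r\otimes A_a)\zeta=\langle A_a,ZZ^\top\rangle$. Under this replacement:

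- $\Phi$ becomes $\mathrm{id}\otimes\Phi$, so $\lambda_{\mathcal A}$ is unchanged;
- both $\|\mathcal A\|^2$ and $\nu^2$ are multiplied by $r$;
- $Y_\zeta=I_r\otimes\frac12\mathcal H(ZZ^\top-rI)$.

This is why our conditions are linear in $r$.

## 4. A motivating example

We first see how a worst-case threshold can hinge on an exceptional ground truth. Let $V=\operatorname{diag}(1,-t,-t,0,\dots,0)$ with $0<t<1/2$, and let $\mathcal A$ measure the orthogonal projection onto $V^\perp$. RIP of order $2$ holds with $L=1$ and $\alpha=t^2/(1+2t^2)$. The SDP fails for $M^*=e_1e_1^\top$, because $\operatorname{diag}(0,t,t,0,\dots,0)$ has the same measurements and a smaller trace. The failure comes from the alignment of $M^*$ with $V$.

Typical signals still require care. The benchmark of Ma, Molybog, Lavaei and Sojoudi (2023) multiplies each entry by $1$ or $\epsilon$, so that $\mathcal H(M)=W\circ M$ with $W_{ij}\in\{\epsilon^2,1\}$. In this case

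$$\Phi(B)=\tfrac12\operatorname{diag}\big(W\operatorname{diag}(B)\big)+\tfrac12W\circ B^\top .$$

Hence $P$ is diagonal, and its diagonal is the Perron vector of $W$ with the diagonal entries doubled. By Lemma 3.4, the usual spectral estimator of a Gaussian vector $z$ points along $Pz$ rather than $z$. This bias is of constant size when the weights are uneven. However, $P$ is computable from $\mathcal A$ alone, so the bias can be removed. The next section shows that the same correction works for general RIP operators.

## 5. Recovery of Almost Every Ground Truth

All proofs are given in Appendix B.

### 5.1 Local search under any RIP constant

Consider the following algorithm.

1. Compute the leading eigenvector $P$ of $\Phi$.
2. Let $V$ contain the eigenvectors of the $r$ largest eigenvalues of $Y=\mathcal A^*(b)-\frac rn\mathcal H(I)$. Let $Q$ be an orthonormal basis for the range of $P^{-1}V$.
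3. Starting from $X_0=Q$, iterate $X_{t+1}=\Pi_{\mathcal C}\big(X_t-\frac1{16L}\nabla f(X_t)\big)$.

Here $\Pi_{\mathcal C}$ is the Euclidean projection onto the convex set

$$\mathcal C=\{Q+QS+W:\ S=S^\top,\ Q^\top W=0,\ \|S\|\le\tau,\ \|W\|\le\tau\},\qquad\tau=\frac1{10\sqrt\kappa}.$$

It is computed by symmetrizing $S$ and clipping the singular values of $S$ and $W$.

**Theorem 5.1.** *There is an absolute constant $c>0$ such that the following holds. Let $\mathcal A$ be any operator satisfying RIP of order $2r$, with any $\delta_{2r}<1$, and suppose that*

$$r\nu^2\le\frac{c}{\kappa^{10}\log^4n}. \tag{4}$$

*Let $M^*=ZZ^\top/n$, where $Z\in\mathbb R^{n\times r}$ has independent standard Gaussian entries. With probability at least $1-n^{-10}$,*

$$\|X_tX_t^\top-M^*\|_F\le3\sqrt r\,\Big(1-\frac1{64\kappa}\Big)^{t/2}\qquad\text{for all }t\ge0 .$$

Condition (4) is mild. By (3) and Lemma 3.3, it holds whenever

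$$\|\mathcal A\|^2\le\frac{c}{4\kappa^{12}\log^4n}\cdot\frac{Ln}{r}. \tag{5}$$

On the other hand, RIP alone implies $\|\mathcal A\|^2\le L\lceil n/2r\rceil$. To see this, split a symmetric matrix into $\lceil n/2r\rceil$ mutually orthogonal pieces of rank at most $2r$. Thus (5) excludes only operators whose squared norm is within a factor $O(\kappa^{12}\log^4n)$ of the largest possible value.

In particular, the theorem covers both examples of Section 4 for all fixed $t$, $\epsilon$ and large $n$. When $\|\mathcal A\|^2=O(L)$ and $r$ is fixed, it even allows $1-\delta_{2r}$ to decay as a small power of $n$. The search rank is exactly $r$, and no isometry beyond order $2r$ is used.

### 5.2 Exact recovery without RIP

**Theorem 5.2.** *There is an absolute constant $c>0$ such that the following holds. Suppose the linear span of the sensing matrices contains an $(\eta,\gamma)$-expander with*

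$$r\eta\le c\,(\gamma/\log n)^{18}. \tag{6}$$

*Let $\mathcal U$ be a uniformly random $r$-dimensional subspace of $\mathbb R^n$. With probability at least $1-n^{-10}$, every $M^*\succeq0$ with range contained in $\mathcal U$ is the unique solution of (2).*

For orthogonal sensing matrices of equal norm, (6) reads $m\ge C\,nr\,(\log n/\gamma)^{18}$. When $1/\gamma$ is at most polylogarithmic, this matches the number of degrees of freedom up to logarithmic factors.

The theorem places no restriction on the eigenvalues of $M^*$. Its hypothesis is preserved when arbitrary measurements are added. It can also be checked by an SDP, because the conditions of Definition 3.2 are convex in $\mathcal H$.

The gap cannot be dispensed with.

**Proposition 5.3.** *Suppose $\sum_aA_a^2=I$, and $\Phi$ has a traceless eigenvector with eigenvalue $1$ or $-1$. Let $r\ge2$. Then for almost every $Z\in\mathbb R^{n\times r}$, some other positive semidefinite matrix of rank at most $r$ has the same measurements as $ZZ^\top$.*

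### 5.3 Applications

For entries sampled on a regular graph, $\gamma$ is essentially the spectral gap of the graph. The notion applies equally to measurements that have no underlying graph.

**Corollary 5.4.** *The conclusion of Theorem 5.2 holds in each of the following cases.*

*(a) Phase retrieval. The sensing matrices are $\varphi_a\varphi_a^\top$, where $\varphi_1,\dots,\varphi_m$ is any tight frame of unit vectors, and*
$$m\ge C\mu\,nr\log^{18}n,\qquad\mu:=\big\|\big(\langle\varphi_a,\varphi_b\rangle^2-\tfrac1n\big)_{a,b}\big\| .$$

*(b) Pauli measurements. The sensing matrices are $m\ge Cnr(\log n/\gamma)^{18}$ distinct real symmetric Pauli matrices. Every non-identity real Pauli matrix anticommutes with a fraction of them that lies in $[\gamma/2,1-\gamma/2]$.*

A union of mutually unbiased bases has $\mu=1$. So *any* $Cr\log^{18}n$ mutually unbiased real bases suffice for almost every column space. By contrast, Gross, Krahmer and Kueng (2015) showed that, for a worst-case signal, sampling from a complex 2-design can require order $n^2$ measurements.

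## 6. Conclusion

For a typical ground truth, the RIP thresholds $1/2$ and $1/\sqrt2$ can be replaced by a spectral gap of the contracted lift. Every RIP constant below one yields such a gap. For balanced measurements, the gap gives exact recovery with no RIP at all.

The results have limits. They say nothing about exceptional ground truths or about the global landscape of the tensor-lifted problem. Theorem 5.1 does not reach operators at the very smallest sample size compatible with RIP, and it uses a Gaussian factor rather than an arbitrary spectrum. We have not optimized the exponents in (4) and (6). Removing condition (4) altogether is the main question left open.

## References

Bandeira, A. S., Lucca, K., Nizić-Nikolac, P., and van Handel, R. Matrix chaos inequalities and chaos of combinatorial type. *STOC*, 2025.

Bhojanapalli, S. and Jain, P. Universal matrix completion. arXiv:1402.2324, 2014.

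Burer, S. and Monteiro, R. D. C. A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization. *Math. Program.*, 2003.

Burnwal, S. P. and Vidyasagar, M. Deterministic completion of rectangular matrices using asymmetric Ramanujan graphs: Exact and stable recovery. arXiv:1908.00963, 2019.

Cai, T. T. and Zhang, A. Sparse representation of a polytope and recovery of sparse signals and low-rank matrices. *IEEE Trans. Inf. Theory*, 2014.

Candès, E. J. and Plan, Y. Near-ideal model selection by $\ell_1$ minimization. *Ann. Statist.*, 2009.

Candès, E. J. and Recht, B. Exact matrix completion via convex optimization. *Found. Comput. Math.*, 2009.

Candès, E. J. and Tao, T. The power of convex relaxation: Near-optimal matrix completion. *IEEE Trans. Inf. Theory*, 2010.

Davidson, K. R. and Szarek, S. J. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, 2001.

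Eskenazis, A. and Ivanisvili, P. Dimension independent Bernstein–Markov inequalities in Gauss space. arXiv:1808.01273, 2018.

Gross, D. Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inf. Theory*, 2011.

Gross, D., Krahmer, F., and Kueng, R. A partial derandomization of PhaseLift using spherical designs. *J. Fourier Anal. Appl.*, 2015.

Haagerup, U. and Pisier, G. Bounded linear operators between $C^*$-algebras. *Duke Math. J.*, 1993.

Hastings, M. B. Random unitaries give quantum expanders. *Phys. Rev. A*, 2007.

Kech, M. Explicit frames for deterministic phase retrieval via PhaseLift. arXiv:1508.00522, 2015.

Lee, H., Mazumder, R., Song, Q., and Honorio, J. Matrix completion from general deterministic sampling patterns. arXiv:2306.02283, 2023.

Ma, Z., Lavaei, J., and Sojoudi, S. Algorithmic regularization in tensor optimization: Towards a lifted approach in matrix sensing. *NeurIPS*, 2023.

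Ma, Z., Molybog, I., Lavaei, J., and Sojoudi, S. Over-parametrization via lifting for low-rank matrix sensing: Conversion of spurious solutions to strict saddle points. arXiv:2302.07828, 2023.

McRae, A. D. Low-rank matrix recovery landscapes beyond RIP with application to rank-one measurements. arXiv:2609.06146, 2026.

McRae, A. D. and Zhang, R. Y. Sharp recovery and landscape guarantees for the nonconvex matrix LASSO. arXiv:2604.19381, 2026.

Pisier, G. Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis*, Lecture Notes in Math. 1206, 1986.

Recht, B., Fazel, M., and Parrilo, P. A. Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization. *SIAM Rev.*, 2010.

Shen, T., Yang, J., He, J., Gao, K., Zheng, Z., and Ma, Z. Escaping local minima provably in non-convex matrix sensing: A deterministic framework via simulated lifting. arXiv:2602.05887, 2026.

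Tropp, J. A. On the conditioning of random subdictionaries. *Appl. Comput. Harmon. Anal.*, 2008.

Tropp, J. A. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*, 2012.

Tu, S., Boczar, R., Simchowitz, M., Soltanolkotabi, M., and Recht, B. Low-rank solutions of linear matrix equations via Procrustes flow. *ICML*, 2016.

Zhang, R. Y. Sharp global guarantees for nonconvex low-rank matrix recovery in the overparameterized regime. Preprint, 2021.

Zhang, R. Y. Improved global guarantees for the nonconvex Burer–Monteiro factorization via rank overparameterization. Preprint, 2022.

Zhang, R. Y. Sharp restricted isometry thresholds for global minima of rank-restricted matrix LASSO. arXiv:2608.29018, 2026.

Zhang, R. Y., Sojoudi, S., and Lavaei, J. Sharp restricted isometry bounds for the inexistence of spurious local minima in nonconvex matrix recovery. *JMLR*, 2019.

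## Appendix A. Gaussian inequalities

Throughout, $p\ge2$. Integrating the tail bound for Gaussian series (Tropp, 2012) gives, for $d_1\times d_2$ matrices $M_i$,

$$\mathbb E_p\Big\|\sum_ig_iM_i\Big\|\le C\sqrt{p+\log(d_1+d_2)}\ \max\Big\{\Big\|\sum_iM_iM_i^\top\Big\|,\Big\|\sum_iM_i^\top M_i\Big\|\Big\}^{1/2}. \tag{7}$$

The Maurey–Pisier inequality (Pisier, 1986) states that, for a mean-zero polynomial map $w$ of $\zeta$ and any seminorm $|\cdot|$,

$$\mathbb E_p|w|\le\tfrac\pi2\,\mathbb E_p\big|Dw[g]\big|. \tag{8}$$

If $\|B\|\le1$, then $g$ has the law of $Bg+(I-BB^\top)^{1/2}g'$. Jensen's inequality therefore gives $\mathbb E_p|Bg|\le\mathbb E_p|g|$. For $w:\mathbb R^N\to\mathbb R^N$, (8) thus implies

$$\mathbb E_p|w|\le\tfrac\pi2\,\mathbb E_p\|Dw\|\cdot\mathbb E_p|g|. \tag{9}$$

The next lemma uses the rotation argument of Maurey and Pisier, in the form given by Eskenazis and Ivanisvili (2018).

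**Lemma A.1.** *Let $\mathcal X$ be a finite-dimensional space with a seminorm $|\cdot|$.*

*(a) If $F:\mathbb R^N\to\mathcal X$ is a polynomial of degree at most $d$, then $\mathbb E_p|DF[g]|\le d\,\mathbb E_p|F|$.*

*(b) If $u(\zeta)[x]\in\mathcal X$ is linear in $x$ and polynomial of degree at most $d$ in $\zeta$, then*
$$\mathbb E_p\Big|u(\zeta)[\zeta]-\sum_i\partial_iu(\zeta)[e_i]\Big|\le(d+1)\,\mathbb E_p\big|u(\zeta)[g]\big| .$$

*Proof.* Let $R(\zeta,g)$ be a polynomial of degree at most $d'$. The map
$$t\mapsto R(\zeta\cos t+g\sin t,\ g\cos t-\zeta\sin t)$$
is a trigonometric polynomial of degree at most $d'$ with values in $L^p(\mathcal X)$. Its norm is constant by rotation invariance. Bernstein's inequality, applied after composing with linear functionals, bounds the norm of its derivative at $0$ by $d'\,\mathbb E_p|R|$.

Taking $R=F(\zeta)$ proves (a). For $R=u(\zeta)[g]$, the derivative is $\sum_ig_i\partial_iu[g]-u[\zeta]$. Averaging over $g$ and using Jensen's inequality proves (b). ∎

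A *flattening* of a tensor is the matrix obtained by dividing its indices into row and column indices. For example, $(ik|jl)$ has rows $(i,k)$ and columns $(j,l)$. The following estimate is the order-two iterated Khintchine inequality (Haagerup & Pisier, 1993; Bandeira et al., 2025).

**Lemma A.2.** *Let $S_{ij,kl}$ be a tensor with $i\le d_1$, $j\le d_2$ and $k,l\le N$. Let $\sigma$ be the largest norm of its flattenings $(i|jkl)$, $(ikl|j)$, $(ik|jl)$ and $(il|jk)$. Then each of the matrices*
$$\Big(\sum_{k,l}S_{ij,kl}\,g_kg_l'\Big)_{ij},\qquad\Big(\sum_{k,l}S_{ij,kl}(\zeta_k\zeta_l-\delta_{kl})\Big)_{ij}$$
*satisfies $\mathbb E_p\|\cdot\|\le C(p+\log(d_1d_2N))\,\sigma$.*

*Proof.* For the first matrix, apply (7) conditionally on $g'$. The two variance terms are the norms of Gaussian series in $g'$, of shapes $(i|jk)$ and $(ik|j)$. Applying (7) to each produces the four flattenings. The second matrix reduces to the first by Lemma A.1(b). ∎

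## Appendix B. Proofs

### B.1 Proof of Lemma 3.3

For unit vectors $u,v$, we have $u^\top\Phi(vv^\top)u=\|\mathcal A(uv^\top)\|^2$. The symmetric part of $uv^\top$ has rank at most $2$ and squared norm in $[\frac12,1]$. Hence

$$\tfrac\alpha2\operatorname{tr}(B)\,I\preceq\Phi(B)\preceq L\operatorname{tr}(B)\,I\qquad\text{for }B\succeq0. \tag{10}$$

In particular, $\|\Phi(I)\|\le Ln$. Also $u^\top\Phi(xy^\top)v=\langle\mathcal A(ux^\top),\mathcal A(vy^\top)\rangle$, so $\|\Phi(B)\|\le L\|B\|_1$ for every $B$.

Write $\lambda=\lambda_{\mathcal A}$. Given a singular value decomposition $B=\sum\sigma_ix_iy_i^\top$, set $B_L=\sum\sigma_ix_ix_i^\top$ and $B_R=\sum\sigma_iy_iy_i^\top$. Then

$$|\langle B,\Phi B\rangle|=\Big|\sum_{a,i,j}\sigma_i\sigma_j(x_i^\top A_ax_j)(y_i^\top A_ay_j)\Big|\le\tfrac12\langle B_L,\Phi B_L\rangle+\tfrac12\langle B_R,\Phi B_R\rangle .$$

So the norm of $\Phi$ is attained at some $P\succeq0$ with $\Phi(P)=\lambda P$. Applying (10) to $P$ shows that $P\succ0$, that its condition number is at most $2\kappa$, that $\lambda\ge\alpha n/2$, and that $\operatorname{tr}P/\|P\|\ge\lambda/L$.

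It remains to bound an eigenvalue $\mu$ whose eigenvector $B\perp P$ is symmetric or antisymmetric.

*Symmetric case.* Use the norm $|B|_P=\|P^{1/2}BP^{1/2}\|_1$. Since $\langle P,B\rangle=0$, we can write $B=B_+-B_-$ with $B_\pm\succeq0$ and $\langle P,B_\pm\rangle=t:=|B|_P/2$. By (10), $\Phi(B_\pm)\succeq sI$ with $s=\alpha t/(2\|P\|)$. Therefore

$$2t|\mu|=|\Phi B|_P\le\sum_\pm\langle P,\Phi(B_\pm)-sI\rangle=2t\lambda-2s\operatorname{tr}P\le2t\lambda\Big(1-\frac1{2\kappa}\Big).$$

*Antisymmetric case.* Assume $\mu>0$ and $\|B\|_F=1$. Here $B_L=B_R$. Let $u=\sum\sqrt{\sigma_i}\,g_ix_i$ and $v=\sum\sqrt{\sigma_i}\,g_iy_i$. Wick's formula and $\mathcal A(B)=0$ give

$$\mathbb E\|\mathcal A(uv^\top)\|^2=\langle B_L,\Phi B_L\rangle-\langle B,\Phi B\rangle\le\lambda-\mu .$$

By RIP, the left side is at least $\frac\alpha2\mathbb E\big(\sum\sigma_ig_i^2\big)^2\ge\frac\alpha2\|B\|_1^2$. Moreover $\mu\|B\|\le L\|B\|_1$, so
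$$1\le\|B\|\,\|B\|_1\le(L/\mu)\|B\|_1^2.$$
Thus $\lambda-\mu\ge\mu/(2\kappa)$, which gives $\mu\le(1-\frac1{3\kappa})\lambda$. ∎

### B.2 Proof of Lemma 3.4

Let $T_{ij,kl}=\sum_a(A_a)_{ij}(A_a)_{kl}$. Its flattening $(ij|kl)$ is $\mathcal H$. Its flattenings $(ik|jl)$ and $(il|jk)$ are both $\Phi$. Hence

$$T_{ij,kl}=\sum_\beta\lambda_\beta(F_\beta)_{ik}(F_\beta)_{jl}=\sum_\beta\lambda_\beta(F_\beta)_{il}(F_\beta)_{jk}.$$

Let $T^1$ and $T^2$ be these two expansions with $\sum$ replaced by $\sum'$.

The Gram matrix of any flattening of $T$ that isolates one index is

$$\sum_{a,b}G_{ab}A_aA_b=\sum_\beta\lambda_\beta^2F_\beta F_\beta^\top , \tag{11}$$

which has norm $\nu^2$. Since $F_\beta F_\beta^\top=F_\beta^\top F_\beta$, every such flattening of $T$, $T^1$ or $T^2$ has norm at most $\nu$. Identity (11) also gives

$$\Big\|{\textstyle\sum'}F_\beta F_\beta^\top\Big\|\le\nu . \tag{12}$$

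By (12) and Cauchy–Schwarz, the map $X\mapsto\sum'\lambda_\beta F_\beta XF_\beta$ has norm at most $\nu$. The same holds with any of the factors transposed. These maps are the flattenings $(ij|kl)$ and $(il|jk)$ of $T^1$, and the flattenings $(ij|kl)$ and $(ik|jl)$ of $T^2$.

Finally, by the choice of cutoff, the flattening $(ik|jl)$ of $T-T^1$ has norm at most $\sqrt\nu$. So does the flattening $(il|jk)$ of $T-T^2$.

*The matrix $Y_\zeta$.* We have $2(Y_\zeta)_{ij}=\sum_{k,l}T_{ij,kl}(\zeta_k\zeta_l-\delta_{kl})$. Each of $T^1$ and $T^2$ contributes
$${\textstyle\sum'}\lambda_\beta(u_\beta u_\beta^\top-F_\beta F_\beta^\top),$$
whose deterministic part has norm at most $\nu$ by (12). The remainder $T-T^1-T^2$ has $\sigma\le3\sqrt\nu$, and Lemma A.2 applies.

*The matrix $\mathcal J$.* We have $(\mathcal J-\Phi(I))_{ik}=\sum_{j,l}T_{ij,kl}(\zeta_j\zeta_l-\delta_{jl})$. The tensor $T^2$ contributes
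$${\textstyle\sum'}s_\beta\lambda_\beta(u_\beta u_\beta^\top-F_\beta F_\beta^\top).$$
For $T-T^2$, the relevant flattenings are two that isolate one index, together with $(ij|kl)$ and $(il|jk)$. Their norms are at most $2\sqrt\nu+\|\mathcal A\|^2$, and Lemma A.2 applies.

*The matrix $U^\top U$.* We have
$$(U^\top U-I)_{\beta\beta'}=\sum_{k,l}(F_\beta^\top F_{\beta'})_{kl}(\zeta_k\zeta_l-\delta_{kl}).$$
We bound its flattenings using (12).

- The flattening $(\beta k|\beta'l)$ is the block Gram matrix of the $F_\beta$, so its norm is at most $\nu$.
- The flattening $(\beta l|\beta'k)$ is the bilinear form $\sum'_{\beta,\beta'}\langle F_\beta y_{\beta'},F_{\beta'}x_\beta\rangle$. Its norm is at most $\nu$ by Cauchy–Schwarz.
- If $\|F\|_F=1$, then $\sum'\|F^\top F_{\beta'}\|_F^2\le\nu$. So the flattenings that isolate $\beta$ or $\beta'$ have norm at most $\sqrt\nu$.

There are at most $N^2$ indices $\beta$, and Lemma A.2 completes the proof. ∎

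### B.3 Proof of Theorem 5.1

**Initialization.** The matrix $Q$ does not depend on the scaling of $\mathcal A$, so in this step we assume $\lambda_{\mathcal A}=1$. Apply Lemma 3.4 to the stacked family, with $p=12\log n$. By Markov's inequality and (4), with probability at least $1-n^{-12}$,

$$\theta_1\le C\log n\,(r\nu^2)^{1/4}\le Cc^{1/4}\kappa^{-5/2}.$$

Here $Y_\zeta=I_r\otimes\frac n2Y$.

By Lemma 3.3, the eigenspace of $\mathrm{id}\otimes\Phi$ for the eigenvalue $1$ is $\{E\otimes P:E\in\mathbb R^{r\times r}\}$. The corresponding vectors $u_\beta$ span $\mathbb R^r\otimes\operatorname{range}(PZ)$. All other $\lambda_\beta$ are at most $1-\frac1{3\kappa}$.

The matrix $O=U(U^\top U)^{-1/2}$ has orthonormal columns, and $\|U-O\|\le\theta_1$. Thus $Y_\zeta$ is within $4\theta_1$ of $O\operatorname{diag}(\lambda_\beta)O^\top$. By the Davis–Kahan theorem, the spectral projector of $Y_\zeta$ onto $(1-\frac1{6\kappa},\infty)$ is within $C\kappa\theta_1$ of the projector onto $\mathbb R^r\otimes\operatorname{range}(PZ)$.

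Both projectors have the form $I_r\otimes(\cdot)$. Hence the projectors onto $\operatorname{range}(V)$ and $\operatorname{range}(PZ)$ differ by at most $C\kappa\theta_1$. Since $P$ has condition number at most $2\kappa$,

$$\|(I-QQ^\top)Z\|\le C\kappa^2\theta_1\|Z\| .$$

With probability at least $1-n^{-12}$, we also have (Davidson & Szarek, 2001)
$$\|Z^\top Z/n-I\|\le C\sqrt{(r+\log n)/n}.$$
By (3) and (4), this is at most $C\sqrt c\,\kappa^{-5}$.

Multiply $Z/\sqrt n$ on the right by an orthogonal matrix to obtain $\tilde Z$ with $Q^\top\tilde Z$ symmetric and positive semidefinite. Write $\tilde Z=Q(I+S)+W$ with $Q^\top W=0$. Then $\|W\|\le Cc^{1/4}\kappa^{-1/2}$. Since $(I+S)^2=\tilde Z^\top\tilde Z-W^\top W$, we also have
$$\|S\|\le\|\tilde Z^\top\tilde Z-I\|+\|W\|^2.$$
For small $c$, it follows that $\tilde Z\in\mathcal C$.

**Convergence.** Let $X\in\mathcal C$, and put $\Delta=X-\tilde Z$ and $E=XX^\top-M^*$. Then

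$$E=(Q\Delta^\top+\Delta Q^\top)+(X-Q)\Delta^\top+\Delta(\tilde Z-Q)^\top .$$

Because $Q^\top\Delta$ is symmetric, the first term has Frobenius norm between $\sqrt2\|\Delta\|_F$ and $2\|\Delta\|_F$. The other two terms together have norm at most $4\tau\|\Delta\|_F$. Hence
$$\|\Delta\|_F\le\|E\|_F\le3\|\Delta\|_F.$$

Since $\|\Delta\|\le4\tau$, RIP gives
$$\|\mathcal A(\Delta\Delta^\top)\|\le4\tau\sqrt L\,\|\Delta\|_F\le0.4\,\|\mathcal A(E)\|.$$
Now $\nabla f(X)=\mathcal H(E)X$ and $X\Delta^\top+\Delta X^\top=E+\Delta\Delta^\top$. Therefore

$$\langle\nabla f(X),\Delta\rangle=\tfrac12\langle\mathcal A(E),\mathcal A(E+\Delta\Delta^\top)\rangle\ge\tfrac14\|\mathcal A(E)\|^2.$$

RIP and $\|X\|\le2$ also give $\|\nabla f(X)\|_F\le2\sqrt L\,\|\mathcal A(E)\|$. Consequently

$$\Big\|\Delta-\frac{\nabla f(X)}{16L}\Big\|_F^2\le\|\Delta\|_F^2-\frac{\|\mathcal A(E)\|^2}{64L}\le\Big(1-\frac1{64\kappa}\Big)\|\Delta\|_F^2 .$$

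Projection onto $\mathcal C$ does not increase the distance to $\tilde Z$. Since $\|X_0-\tilde Z\|_F\le\sqrt r$, the theorem follows. ∎

### B.4 Proof of Theorem 5.2

The measurements of the expander are determined by $b$, so we may work with the expander alone. Replacing the $A_a$ by orthogonal combinations that diagonalize $G$ changes neither $\Phi$ nor $\mathcal H$. We may therefore assume $m\le n^2$, and so $\eta\ge1/n$.

Let $\mathcal U=\operatorname{range}(Z)$ with $Z$ standard Gaussian. We pass to the stacked family, keeping the symbols $A_a,\mathcal A,\mathcal H,\Phi$. With $\varepsilon=\sqrt{r\eta}$, we then have

$$\Phi(I)=I,\qquad\|\mathcal A\|\le\varepsilon,\qquad\nu\le\varepsilon .$$

Set

$$K=\lceil C_0\log n/\gamma\rceil,\qquad p=12\log n,\qquad q=Kp\le12K^2 .$$

The absolute constant $C_0\ge1$ is fixed in Step 4, and the constants $C$ below do not depend on it. By taking $c$ small in (6), we may assume

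$$\varepsilon\le c_1K^{-9} \tag{13}$$

for any prescribed absolute constant $c_1$. Note that $\gamma\ge1/K$, and that (13) with $\varepsilon^2\ge1/n$ gives $K\le n$. Every logarithm of a dimension below is $O(\log n)$.

**Step 1: spectral estimates.** Let $\theta=\max(\theta_1,\theta_2)$ in Lemma 3.4. Then
$$\mathbb E_q\theta\le CK^2\sqrt\varepsilon\le\gamma/100.$$

The eigenspace of $\Phi$ for the eigenvalue $1$ is $\{E\otimes I\}$, and all other eigenvalues satisfy $|\lambda_\beta|\le1-\gamma$. The vectors $u_\beta$ with $\lambda_\beta=1$ span $\mathbb R^r\otimes\mathcal U$. Those that also have $s_\beta=-1$ span

$$\mathcal R=\{\operatorname{vec}(Z\Omega):\Omega^\top=-\Omega\}.$$

Since $\langle A_a\zeta,x\rangle=0$ for $x\in\mathcal R$, we have $\mathcal R\subseteq\ker\mathcal J$.

For every unit vector $x$, we have $\sum'\langle u_\beta,x\rangle^2\le1+\theta$. Lemma 3.4 therefore gives, for unit $x$,

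$$\|Y_\zeta\|\le1+2\theta,\qquad x^\top Y_\zeta x\le1-\gamma+2\theta\quad\text{if }x\perp\mathbb R^r\otimes\mathcal U, \tag{14}$$

$$\|\mathcal J-I\|\le1+2\theta,\qquad x^\top\mathcal Jx\ge\gamma-2\theta\quad\text{if }x\perp\mathcal R. \tag{15}$$

Since $\mathcal J\succeq0$, the matrix $I-\frac12\mathcal J$ has norm at most $1+\theta$. Its restriction to $\mathcal R^\perp$ has norm at most $1-\gamma/2+\theta$.

**Step 2: a norm adapted to $\Phi$.** For a vector or matrix $B$ with $N$ rows, define

$$J_B=[A_1B,\dots,A_mB],\qquad\|B\|_\Phi=\|J_B\|=\|\Phi(BB^\top)\|^{1/2}.$$

From $\Phi(I)=I$ and $\Phi(BB'^\top)=J_BJ_{B'}^\top$, we obtain

$$\|B\|_\Phi\le\|B\|,\qquad\|BB'\|_\Phi\le\|B\|_\Phi\|B'\|,\qquad\|\Phi(BB'^\top)\|\le\|B\|_\Phi\|B'\|_\Phi .$$

Taking $B'=I$ in the last inequality gives the key contraction property for square $B$:

$$\|\Phi(B)^\top\|_\Phi\le\|\Phi(B)\|\le\|B\|_\Phi. \tag{16}$$

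By (15), $\|\zeta\|_\Phi=\|\mathcal J\|^{1/2}\le2+\theta$.

For a polynomial map $w:\mathbb R^N\to\mathbb R^N$ with Jacobian $Dw$, put

$$\mathcal Y[w]=\mathcal H(w\zeta^\top-Dw),\qquad h=\mathcal A(Dw).$$

Note that $\mathcal Y[w]$ lies in the span of the $A_a$, and that $\mathcal Y[\zeta]=2Y_\zeta$.

**Lemma B.1.** *Let $w$ be odd, of degree at most $2K$, and let $2\le t\le q$. Write*
$$\mathsf v=\mathbb E_t\|w\|_\Phi,\qquad\mathsf d=\mathbb E_t\|Dw\|_\Phi,\qquad\mathsf o=\mathbb E_t\|Dw\| .$$
*Then:*

*(i) $\mathsf v\le CK(\mathsf d+\varepsilon\,\mathsf o)$.*

*(ii) $\mathbb E_t\|\mathcal Y[w]\|\le CK^2\,\mathsf v$.*

*(iii) $\mathbb E_t\|\mathcal Y[w]\|_\Phi+\mathbb E_t\|\Phi(\zeta w^\top-Dw^\top)\|_\Phi\le CK^3\varepsilon\,\mathsf o$.*

*(iv) $\mathbb E_t\|h\|\le2K\varepsilon\,\mathbb E_t\|w\|$ and $\mathbb E_t\|Dh\|\le2K\varepsilon\,\mathsf o$.*

*Proof.* (i) Since $w$ is odd, it has mean zero. By (8), it suffices to bound $J_{Bg}=\sum_ig_iJ_{Be_i}$ conditionally on $B=Dw$.

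The first variance matrix in (7) is $\Phi(BB^\top)$, of norm $\|B\|_\Phi^2$. The second has quadratic form
$$y\mapsto\|\mathcal A^*(y)B\|_F^2\le\varepsilon^2\|B\|^2\|y\|^2.$$
Now apply (7).

(ii) By Lemma A.1(b), $\mathbb E_t\|\mathcal Y[w]\|\le CK\,\mathbb E_t\|\mathcal H(wg^\top)\|$. Given $\zeta$, the matrix $\mathcal H(wg^\top)$ is a Gaussian series with variance matrix
$$\sum_{a,b}(J_w^\top J_w)_{ab}A_aA_b\preceq\|w\|_\Phi^2\,I.$$
Now apply (7).

(iii) By Lemma A.1(b), the two terms are at most $CK\,\mathbb E_t\|\mathcal H(wg^\top)\|_\Phi$ and $CK\,\mathbb E_t\|\Phi(gw^\top)\|_\Phi$. Apply (9) to the seminorms
$$x\mapsto\mathbb E_t\|\mathcal H(xg^\top)\|_\Phi,\qquad x\mapsto\mathbb E_t\|\Phi(gx^\top)\|_\Phi .$$
It remains to show that $\mathbb E_t\|J_X\|\le CK^2\varepsilon$ for $X=\mathcal H(gg'^\top)$ and $X=\Phi(gg'^\top)$.

We use Lemma A.2. Each relevant flattening of the coefficient tensor of $J_X$ has the form
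$$(V_b)_b\mapsto\sum_bA_b\Psi(V_b),$$
where $\Psi$ is a flattening of the tensor $T$ from Section B.2. Since $\|[A_1,\dots,A_m]\|=1$, its norm is at most $\|\Psi\|$. This is at most $\varepsilon$ when $\Psi$ isolates one index or equals $\mathcal H$.

In the remaining case, $\Psi=\Phi$ up to transposing its argument. Here we bound the adjoint, using (11):

$$\sum_b\|\Phi(A_bB)\|_F^2=\sum_\beta\lambda_\beta^2\|\mathcal A(F_\beta B^\top)\|^2\le\varepsilon^2\sum_\beta\lambda_\beta^2\|F_\beta B^\top\|_F^2\le\varepsilon^4\|B\|_F^2 .$$

Thus $\sigma\le\varepsilon$ in Lemma A.2, which proves (iii).

(iv) We have
$$\|h\|\le\varepsilon\|Dw\|_F=\varepsilon\big(\mathbb E_g\|Dw[g]\|^2\big)^{1/2}.$$
Jensen's inequality and Lemma A.1(a) give the first bound.

For the second, write $B=Dw$ and let $x$ be a unit vector. By symmetry of second derivatives, $DB[x]\,g=DB[g]\,x$. Hence

$$\|Dh[x]\|^2\le\varepsilon^2\|DB[x]\|_F^2=\varepsilon^2\,\mathbb E_g\|DB[g]\,x\|^2\le\varepsilon^2\,\mathbb E_g\|DB[g]\|^2 .$$

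Take the supremum over $x$, and apply Jensen's inequality and Lemma A.1(a) to $B$. ∎

**Step 3: the corrections are small.** Define

$$w_0=\zeta,\qquad w_{j+1}=w_j-\tfrac12\mathcal Y[w_j]\,\zeta=(I-\tfrac12\mathcal J)w_j+\tfrac12J_\zeta h_j, \tag{17}$$

where $h_j=\mathcal A(Dw_j)$. Each $w_j$ is odd and has degree at most $2j+1$. Differentiating (17) gives

$$Dw_{j+1}=(I-\tfrac12\mathcal J)Dw_j-\tfrac12\mathcal Y[w_j]-\tfrac12\Phi(\zeta w_j^\top)+\tfrac12J_\zeta Dh_j. \tag{18}$$

We also use the following rearrangement:

$$\begin{aligned}2Dw_{j+1}={}&Dw_j-\Phi(Dw_j)^\top-(\mathcal J-I)Dw_j\\&-\mathcal Y[w_j]-\Phi(\zeta w_j^\top-Dw_j^\top)+J_\zeta Dh_j.\end{aligned} \tag{19}$$

For $1\le j\le K$, let $p_j=q/j\ge p$. Let $\mathsf v_j,\mathsf d_j,\mathsf o_j$ be the quantities of Lemma B.1 for $w_j$ with $t=p_j$. Since $1/p_{j+1}=1/p_j+1/q$, Hölder's inequality lets us bound one new factor in $L^q$ at each step.

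Lemma B.1(iii) with $w=\zeta$ gives
$$\mathbb E_q\|Y_\zeta\|_\Phi+\mathbb E_q\|\mathcal J-I\|_\Phi\le CK^3\varepsilon.$$
By (18), $Dw_1=I-\mathcal J-Y_\zeta$. Hence $\mathsf d_1\le CK^3\varepsilon$, and $\mathsf o_1\le3$ by (14) and (15).

Now let $1\le j<K$. By (16), the first two terms of (19) together have $\Phi$-norm at most $2\|Dw_j\|_\Phi$. Lemma B.1 bounds the other terms, so

$$\mathsf d_{j+1}\le\mathsf d_j+CK^3\varepsilon\,\mathsf o_j .$$

Taking operator norms in (18), and using $\|\Phi(\zeta w_j^\top)\|\le\|\zeta\|_\Phi\|w_j\|_\Phi$, gives

$$\mathsf o_{j+1}\le(1+CK^2\sqrt\varepsilon)\,\mathsf o_j+CK^2\,\mathsf v_j .$$

Suppose $\mathsf o_i\le4$ for all $i\le j$. Then $\mathsf d_i\le CK^4\varepsilon$ for $i\le j$, and Lemma B.1(i) gives $\mathsf v_i\le CK^5\varepsilon$. Therefore, by (13),

$$\mathsf o_{j+1}\le3+CK\,(K^2\sqrt\varepsilon+K^7\varepsilon)\le4 .$$

By induction, $\mathsf v_j\le CK^5\varepsilon$ for all $1\le j<K$. Lemma B.1(ii) and (13) now give

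$$\mathbb E_p\sum_{j=1}^{K-1}\|\mathcal Y[w_j]\|\le CK^8\varepsilon\le\gamma/100. \tag{20}$$

**Step 4: the residual decays.** Each $\mathcal Y[w_i]$ has the form $I_r\otimes(\text{symmetric matrix})$. Hence $w_j=\operatorname{vec}(S_jZ)$ for some symmetric $S_j$, which implies $w_j\perp\mathcal R$. By (17), Step 1 and Lemma B.1(iv),

$$\mathbb E_{p_{j+1}}\|w_{j+1}\|\le\Big(1-\frac\gamma2+\mathbb E_q\theta+CK\varepsilon\Big)\mathbb E_{p_j}\|w_j\|\le\Big(1-\frac\gamma4\Big)\mathbb E_{p_j}\|w_j\| .$$

By (9), $\mathbb E_q\|w_1\|\le C(\sqrt N+\sqrt q)\le Cn$. We now fix $C_0$ large enough that $\mathbb E_p\|w_K\|\le n^{-10}$.

**Step 5: the certificate.** Apply Markov's inequality at exponent $p$ to $\theta$, to (20) and to $w_K$. With probability at least $1-3n^{-12}\ge1-n^{-10}$,

$$\theta\le\frac\gamma{20},\qquad\sum_{j=1}^{K-1}\|\mathcal Y[w_j]\|\le\frac\gamma{20},\qquad\|w_K\|\le3n^{-10}.$$

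On this event, (15) shows that $\ker\mathcal J=\mathcal R$. It also provides $w_*$ with $\mathcal Jw_*=w_K$ and $\|w_*\|\le2\|w_K\|/\gamma$. Define

$$\widehat Y=\tfrac12\sum_{j=0}^{K-1}\mathcal Y[w_j]+\mathcal H(w_*\zeta^\top).$$

By (17), $\widehat Y\zeta=(\zeta-w_K)+\mathcal Jw_*=\zeta$. The $j=0$ term of the sum is $Y_\zeta$. Since $\gamma\ge1/n$,
$$\|\mathcal H(w_*\zeta^\top)\|\le\varepsilon\|\zeta\|_\Phi\|w_*\|\le\gamma/4.$$
Hence $\|\widehat Y-Y_\zeta\|\le\gamma/2$.

We have $\widehat Y=I_r\otimes Y_*$, where $Y_*$ is a linear combination of the original sensing matrices. It satisfies $Y_*Z=Z$. By (14), $x^\top Y_*x<1$ for every unit $x\perp\mathcal U$. Therefore $I-Y_*\succeq0$, with kernel exactly $\mathcal U$.

Let $M^*\succeq0$ have range in $\mathcal U$, and let $M$ be feasible for (2). Then $\langle Y_*,M\rangle=\langle Y_*,M^*\rangle=\operatorname{tr}M^*$, so

$$\operatorname{tr}M-\operatorname{tr}M^*=\langle I-Y_*,M\rangle\ge0 .$$

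Equality forces $\operatorname{range}(M)\subseteq\mathcal U$. In that case $M-M^*=ZSZ^\top$ with $S$ symmetric. Since $M-M^*$ has zero measurements, $\operatorname{vec}(ZS)\in\ker\mathcal J=\mathcal R$. As $Z$ has full column rank almost surely, $S$ is also antisymmetric. Hence $M=M^*$. ∎

### B.5 Proof of Proposition 5.3

Take a traceless eigenvector $B\neq0$ with eigenvalue $\pm1$ that is symmetric or antisymmetric. Then

$$\sum_a\|A_aB\mp BA_a\|_F^2=2\|B\|_F^2\mp2\langle B,\Phi B\rangle=0 .$$

So $B$ commutes with every $A_a$ or anticommutes with every $A_a$.

Choose $E\in\{e_1e_1^\top,\ e_1e_2^\top-e_2e_1^\top\}$ so that $\Gamma=E\otimes B$ is antisymmetric in the commuting case and symmetric in the anticommuting case. Then
$$\Gamma^\top(I_r\otimes A_a)+(I_r\otimes A_a)\Gamma=0.$$
Hence $\operatorname{vec}(Z_t)=e^{t\Gamma}\operatorname{vec}(Z)$ has the same measurements for every $t$.

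The derivative of $Z_tZ_t^\top$ at $t=0$ is $BZE^\top Z^\top+ZEZ^\top B^\top$. It suffices to show that this polynomial in $Z$ is not identically zero. Suppose it is.

For the first choice of $E$, we get $Bzz^\top+zz^\top B^\top=0$ for all $z$, so $B=0$. For the second, we get $B\Omega=\Omega B^\top$ for all $\Omega=xy^\top-yx^\top$. Applying this identity to a vector $v\perp x,y$ shows that $B^\top v\perp x,y$ whenever $x,y$ are independent. Since $n\ge3$, every vector is then an eigenvector of $B^\top$, so $B$ is a multiple of $I$. Both conclusions contradict the choice of $B$. ∎

### B.6 Proof of Corollary 5.4

(a) Tightness means $\sum_a\varphi_a\varphi_a^\top=\frac mnI$. Hence the matrices

$$A_a=\frac{n}{\sqrt{m(n-1)}}\Big(\varphi_a\varphi_a^\top-\frac In\Big)$$

lie in the span of the sensing matrices and satisfy $\sum_aA_a^2=I$. Their Gram matrix has norm
$$\eta=\frac{\mu n^2}{m(n-1)}\le\frac{2\mu n}{m}.$$

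For traceless $B$, expanding the product gives $\Phi(B)=\mathcal H(B)-B/(n-1)$. Since $0\preceq\mathcal H\preceq\eta$ and $\eta\le1/2$, we may take $\gamma=1/2$. Theorem 5.2 applies.

(b) Divide the sensing matrices by $\sqrt m$. They are then orthogonal, their squares sum to $I$, and $\eta=n/m$. The real Pauli matrices form an orthogonal eigenbasis of $\Phi$. One that anticommutes with a fraction $\rho$ of the sensing matrices has eigenvalue $1-2\rho$. The gap is therefore at least $\gamma$, and Theorem 5.2 applies. ∎
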